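# Induced Constraints Decide Whether Multistage Programs Can Be Learned: Relaxed Scenario Trees and Universal Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a convex multistage stochastic program with bounded data can be solved consistently from sample paths whose dependence across stages is unknown and arbitrary. If some policy is feasible in every scenario, this is possible for all Lipschitz costs exactly when the constraints induce no hidden restrictions after the initial decision. Otherwise, for some piecewise linear cost, no method estimates the minimum value consistently and none produces asymptotically feasible and optimal policies. This already happens for a linear program with one scalar decision. We also show that a relaxed scenario tree is consistent for every lower semicontinuous problem, with no recourse assumption, when the conditional distributions have a prescribed modulus of continuity. Uniform continuity alone is not enough for any method.

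## 1 Introduction

A decision made today can leave no feasible response tomorrow. When the distribution of the data is known, dynamic programming identifies such decisions and excludes them. When only sample paths are available, one must learn which futures are impossible after a given history, as opposed to merely unlikely. We identify the problems for which this difficulty can be overcome.

Let $\Xi=[0,1]^d$ and $\Omega=\Xi^T$, and let $X=X_0\times\dots\times X_T$ with each $X_t\subseteq\mathbb R^{n_t}$ nonempty and compact. The decision $x_0$ is made first, and $x_t$ is made after observing $\xi_1,\dots,\xi_t$. For a distribution $P$ on $\Omega$ and a proper, lower semicontinuous (lsc) function $f:\Omega\times X\to[0,\infty]$, the problem is to find

$$V(P,f)=\inf_\pi J(P,f,\pi),\qquad J(P,f,\pi)=\mathbb E_P\big[f(\xi,\pi(\xi))\big],\tag{1.1}$$

where $\pi$ ranges over nonanticipative policies. The main case is $f=c+\iota_F$, with a cost $c$ and an almost sure constraint $(\xi,x)\in F$. Linear programs with random right-hand sides correspond to polytopes $F$. We know $f$, but we see $P$ only through $N$ independent sample paths.

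Stability and discretization of (1.1) are studied in [7, 11] under structural assumptions such as relatively complete recourse. The role of that assumption, and of the *induced constraints* that appear without it, goes back to [14]. On the statistical side, [12] constructs consistent scenario trees from samples when $P$ has a regular density. The adapted empirical measure of [1] converges in nested distance for every $P$, which handles Lipschitz costs when the constraints do not involve the data. Feasibility without complete recourse is examined in [10] for stagewise independent data and in [4] for two stages.

The closest work is that of Bertsimas, Shtern, and Sturt [2], who treat multistage linear programs with almost sure constraints and arbitrary dependence across stages. They bound the asymptotic gap between their sample robust problem and the true problem, and they identify cases in which it vanishes. This leaves a basic question open: can some method close the gap for every distribution, and if not, for which problems can it be closed?

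We answer this question with three results.

- For convex $F$ admitting a policy that is feasible in every scenario, a condition on $F$ alone is necessary and sufficient for distribution-free consistency (Theorem 4.3). It is weaker than relatively complete recourse. When it fails, so does every estimator, regardless of computational cost.
- For arbitrary lsc $f$, one explicit method is consistent whenever the conditional distributions are Hölder continuous, with unknown exponent and constant (Corollary 3.2). This requires no convexity, recourse assumption, or constraint qualification.
- Hölder continuity can be replaced by any prescribed modulus, but not by uniform continuity (Theorem 3.4).

Our method rounds the sample paths to a grid, as in [1]. It also replaces $f$ by a Pasch–Hausdorff envelope whose slope grows slowly relative to the distributional error, a device that Tian and Royset [17] use for static problems with discontinuous integrands. Baire category is a classical obstruction to consistent estimation [9]. Related arguments with oscillating densities show that conditional independence cannot be tested consistently [3, 16], and the random digits in Example 4.4 are in the spirit of [5].

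Some cases lie outside our results. We assume bounded data and decisions, and we give no rates. The characterization requires convexity jointly in $(\xi,x)$, so random constraint matrices are in general covered only by Sections 2 and 3.

Section 2 introduces the method and a convergence criterion. Section 3 examines regularity of the conditional distributions. Section 4 characterizes the convex programs that can be learned.

**Terminology.** We use the $\ell^1$-norm $\|\cdot\|$ and write $D$ for the diameter of $\Omega\times X$. The function $\iota_F$ equals $0$ on $F$ and $\infty$ elsewhere, $d_F$ is the distance to $F$, and ri denotes relative interior. Lebesgue measure is $|\cdot|$, and $W$ is the Wasserstein 1-distance.

We write $\xi_{[t]}=(\xi_1,\dots,\xi_t)$ and $x_{[t]}=(x_0,\dots,x_t)$. A *policy* consists of a point $\pi_0\in X_0$ and Borel maps $\pi_t:\Xi^t\to X_t$. The *kernels* of $P$ are Borel versions $p_t(\xi_{[t]},\cdot)$ of the distribution of $\xi_{t+1}$ given $\xi_{[t]}$, with $p_0$ the distribution of $\xi_1$. A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

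An *estimator* $S_N$ is a Borel function of $N$ sample paths and, possibly, an independent random seed. A *learner* uses the same information to select a policy $\pi^N$, with $\pi^N(\xi)$ jointly Borel in that information and $\xi$.

## 2 Convergence of Relaxed Scenario Trees

For an integer $m\ge1$, let $r_m$ round each coordinate **toward $1/2$** to a multiple of $2^{-m}$. Then $\|r_m\xi-\xi\|\le\delta_m:=dT2^{-m}$. Let $\Pi_m$ be the set of policies of the form $\pi\circ r_m$. These are the policies on a finite scenario tree.

Solving (1.1) on this tree can give the wrong answer even if $P$ is known and has Lipschitz kernels.

**2.1 Example** (meeting a demand). Let $T=2$ and $d=1$. After seeing a signal $\xi_1$, we order $x_1\in[0,1]$ at cost $x_1$, subject to $x_1\ge\xi_2$. There are no other decisions.

Fix $\varepsilon\in(0,1/4)$ and smooth probability densities $a$ and $b$ on $[0,1]$ that are positive exactly on $(0,\varepsilon)$ and $(1-\varepsilon,1)$, respectively. For Borel $q:[0,1]\to[0,1]$, let $P_q$ have density

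$$(1-q(\xi_1))\,a(\xi_2)+q(\xi_1)\,b(\xi_2).$$

A feasible policy must order $1$ almost everywhere on $\{q>0\}$, and ordering $\varepsilon$ suffices elsewhere. Thus

$$|\{q>0\}|\le V(P_q,f)\le\varepsilon+|\{q>0\}|.\tag{2.1}$$

Let $q$ be the distance to a closed, nowhere dense set of measure $1-\varepsilon$. The kernel is Lipschitz and $V(P_q,f)\le2\varepsilon$. However, every nondegenerate interval meets $\{q>0\}$ in a set of positive measure. Under the distribution of $r_m\xi$, the minimum value is therefore at least $1-2^{-m}$.

To repair this, we let each scenario move its data and decisions at a price $L$ per unit. For $w\in\Omega\times X$, set

$$f_L(w)=\min_{w'\in\Omega\times X}\ f(w')+L\|w-w'\|.\tag{2.2}$$

The function $f_L$ is finite and $L$-Lipschitz, and $f_L\uparrow f_\infty:=f$ as $L\uparrow\infty$; see [15, Example 9.11]. Given sample paths $\xi^1,\dots,\xi^N$, the *relaxed tree problem* is

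$$\hat V_N=\min_{\pi\in\Pi_{m_N}}\ \frac1N\sum_{k=1}^N f_{L_N}\big(r_{m_N}\xi^k,\pi(\xi^k)\big).\tag{2.3}$$

It minimizes a continuous function over a compact, finite-dimensional set. Let $\hat\pi^N$ be a minimizer, chosen as a function of the rounded sample. Throughout, we require

$$L_N\to\infty\qquad\text{and}\qquad L_N\Big(2^{-m_N}+\sqrt{(2^{dTm_N}+\log N)/N}\Big)\to0.\tag{2.4}$$

These conditions hold for the *default parameters*

$$m_N=L_N=\big\lceil \log_2(N+1)/(dT+2)\big\rceil.$$

### 2.1 Main Results

Fix $P$ and its kernels. For $L\in(0,\infty]$, set $Q_T^L=f_L$ and, for $t=T,\dots,1$,

$$R_t^L(\xi_{[t]},x_{[t-1]})=\inf_{x_t\in X_t}Q_t^L(\xi_{[t]},x_{[t]}),$$

$$Q_{t-1}^L(\xi_{[t-1]},x_{[t-1]})=\int R_t^L(\xi_{[t]},x_{[t-1]})\,p_{t-1}(\xi_{[t-1]},d\xi_t).$$

**2.2 Proposition** (dynamic programming). *For $L\in(0,\infty]$, every policy satisfies $J(P,f_L,\pi)\ge Q_0^L(\pi_0)$. For each $x_0\in X_0$, equality holds for a policy that starts at $x_0$ and minimizes $Q_t^L$ over $x_t$ after every history. Moreover, the infimum in (1.1) is attained, and*

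$$Q_0^L\uparrow Q_0^\infty\quad\text{and}\quad V(P,f_L)\uparrow V(P,f)\qquad\text{as }L\uparrow\infty.$$

**Proof.** For finite $L$, backward induction shows that $Q_t^L$ and $R_t^L$ are bounded, Borel, $L$-Lipschitz in the decisions, and nondecreasing in $L$.

If continuous functions on a compact set increase to a limit, their minima increase to the minimum of the limit, because their level sets are nested and compact. This fact and monotone convergence give, again by backward induction, $Q_t^L\uparrow Q_t^\infty$ and $R_t^L\uparrow R_t^\infty$. In particular, the limits are Borel and are lsc in the decisions.

Along any policy,

$$\mathbb E[Q_{t-1}^L]=\mathbb E[R_t^L]\le\mathbb E[Q_t^L],\tag{2.5}$$

which proves the inequality. The set $\{Q_t^L=R_t^L\}$ is Borel and has nonempty compact sections in $x_t$. Such a set has a Borel selector [8, Theorem 18.18]. Applying these selectors successively produces a policy with equality in (2.5).

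Hence $V(P,f_L)=\min_{X_0}Q_0^L$ for all $L\le\infty$. One more exchange of minimum and increasing limit completes the proof. ∎

Write $V_m(P,g)=\inf_{\pi\in\Pi_m}J(P,g,\pi)$.

**2.3 Theorem** (convergence of relaxed trees). *For every $P$, almost surely,*

$$\hat V_N-J(P,f_{L_N},\hat\pi^N)\to0\qquad\text{and}\qquad\liminf\hat V_N\ge V(P,f).$$

*Suppose in addition that*

$$\limsup V_{m_N}(P,f_{L_N})\le V(P,f).\tag{2.6}$$

*Then, almost surely:*

(a) *$\hat V_N\to V(P,f)$;*

(b) *every cluster point of $\{\hat\pi_0^N\}$ is the initial decision of an optimal policy for (1.1).*

**Proof.** Drop the index $N$ from $m$ and $L$. The rounded path takes at most $K=(2^m+1)^{dT}$ values. Let $\mu$ and $\hat\mu$ be its true and empirical probability vectors. Hoeffding's inequality [6] and a union bound over sign vectors give

$$\operatorname{Prob}\big(\|\hat\mu-\mu\|\ge s\big)\le2^Ke^{-Ns^2/2}.$$

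For $s^2=2(K+2\log N)/N$, this is at most $N^{-2}$. By the Borel–Cantelli lemma and (2.4), $L\|\hat\mu-\mu\|\to0$ almost surely.

For $\pi\in\Pi_m$, the quantity $f_L(r_m\xi,\pi(\xi))$ is a function of $r_m\xi$ with oscillation at most $LD$. It differs from $f_L(\xi,\pi(\xi))$ by at most $L\delta_m$. The objective in (2.3) therefore differs from $J(P,f_L,\pi)$, uniformly on $\Pi_m$, by at most

$$L\delta_m+LD\|\hat\mu-\mu\|\to0.$$

It follows that $\hat V_N$, $V_{m_N}(P,f_{L_N})$, and $J(P,f_{L_N},\hat\pi^N)$ differ by amounts tending to zero.

For any fixed $L'<\infty$ and all large $N$, Proposition 2.2 yields

$$J(P,f_{L_N},\hat\pi^N)\ge Q_0^{L'}(\hat\pi_0^N)\ge V(P,f_{L'}).\tag{2.7}$$

Letting $N\to\infty$ and then $L'\to\infty$ proves the lower bound. Together with (2.6), this gives (a).

If $\bar x_0$ is a cluster point, then (a), (2.7), and continuity of $Q_0^{L'}$ give $Q_0^{L'}(\bar x_0)\le V(P,f)$ for every $L'$. Thus $Q_0^\infty(\bar x_0)\le V(P,f)$, and (b) follows from Proposition 2.2. ∎

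### 2.2 Discussion

Suppose that $f=c+\iota_F$, where $F\subseteq\Omega\times X$ is nonempty and closed, and $c:\Omega\times X\to[0,\infty)$ is $\ell$-Lipschitz. If $F$ and the sets $X_t$ are polytopes and $c$ is convex and piecewise linear, then (2.3) is a linear program. One introduces a variable $w'\in F$ for each sample path, as in (2.2).

Exact feasibility is too much to expect from a finite sample. We call a learner *consistent at $P$* if, for a fresh path $\xi\sim P$,

$$\mathbb E\big[d_F(\xi,\pi^N(\xi))\big]\to0\qquad\text{and}\qquad\limsup\mathbb E\big[c(\xi,\pi^N(\xi))\big]\le V(P,f).$$

The expectations include the training sample. Since $d_F\le D$, the first requirement holds whenever the probability of infeasibility vanishes.

**2.4 Proposition** (policies and values). *Let $f=c+\iota_F$ be as above, with $V(P,f)<\infty$.*

(a) *If (2.6) holds, then $\hat\pi^N$ is consistent at $P$.*

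(b) *Every learner that is consistent at $P$ satisfies $\mathbb E[c(\xi,\pi^N(\xi))]\to V(P,f)$.*

**Proof.** For $L\ge\ell$, definition (2.2) gives

$$c+(L-\ell)d_F\le f_L\le c+(L+\ell)d_F.$$

For (a), Theorem 2.3 gives $J(P,f_{L_N},\hat\pi^N)\to V(P,f)$ almost surely. The left inequality then implies $J(P,d_F,\hat\pi^N)\to0$ and $\limsup J(P,c,\hat\pi^N)\le V(P,f)$ almost surely. Both sequences are uniformly bounded, so these statements pass to expectations.

For (b), the right inequality gives $\liminf\mathbb E[c(\xi,\pi^N(\xi))]\ge V(P,f_L)$ for each $L\ge\ell$. Now let $L\to\infty$ and use Proposition 2.2. ∎

## 3 Regularity of Conditional Distributions

Condition (2.6) asks that little be lost by seeing only the rounded history. In this section we verify it through assumptions on $P$.

### 3.1 Prescribed Moduli

We say that $P$ *has modulus $\omega$* if its kernels can be chosen so that

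$$W\big(p_t(h,\cdot),p_t(h',\cdot)\big)\le\omega(\|h-h'\|)\qquad\text{for all }h,h'\in\Xi^t,\ 1\le t<T.$$

Define $\omega_T(s)=s$ and $\omega_t(s)=\omega_{t+1}(s+\omega(s))$. These are moduli, and $\omega_1\ge\dots\ge\omega_T$.

**3.1 Proposition** (cost of rounding). *If $P$ has modulus $\omega$, then for all $m$ and all finite $L$,*

$$V_m(P,f_L)\le V(P,f)+2TL\,\omega_1(\delta_m).$$

**Proof.** We claim that, for fixed decisions, $Q_t^L$ and $R_t^L$ have modulus of continuity $L\omega_t$ in $\xi_{[t]}$. This holds for $Q_T^L$, and minimization over $x_t$ preserves it.

Suppose it holds for $R_{t+1}^L$. Let $s=\|h-h'\|$, and let $(\eta,\eta')$ be an optimal coupling of $p_t(h,\cdot)$ and $p_t(h',\cdot)$. By Jensen's inequality,

$$|Q_t^L(h,x_{[t]})-Q_t^L(h',x_{[t]})|\le L\,\mathbb E\big[\omega_{t+1}(s+\|\eta-\eta'\|)\big]\le L\omega_t(s).$$

This proves the claim.

Let $\pi$ be the optimal policy for $f_L$ from Proposition 2.2. Along $\pi\circ r_m$, the decision at stage $t$ minimizes $Q_t^L$ at the rounded history. At the true history, we therefore have $Q_t^L-R_t^L\le2L\omega_t(\delta_m)$. Summing over $t$ and using the equality in (2.5) gives

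$$J(P,f_L,\pi\circ r_m)\le V(P,f_L)+2TL\,\omega_1(\delta_m).$$

Finally, $V(P,f_L)\le V(P,f)$. ∎

**3.2 Corollary** (consistency without recourse assumptions). *Let $f\ge0$ be proper and lsc. With the default parameters, Theorem 2.3(a),(b) hold for every $P$ with Hölder continuous kernels. More generally, given countably many moduli, one choice of parameters yields these conclusions for every $P$ having one of those moduli.*

**Proof.** By Proposition 3.1, condition (2.6) holds if $L_N\omega_1(\delta_{m_N})\to0$. For $\omega(s)=Cs^\alpha$ with $\alpha\in(0,1]$, we have $\omega_1(s)=O(s^{\alpha^{T-1}})$ as $s\downarrow0$, so $L_N=m_N$ suffices.

For a countable family, keep the default $m_N$. Each member satisfies $\omega_1(\delta_{m_N})\to0$. A diagonal choice gives $L_N\to\infty$ with $L_N\le m_N$ and $L_N\omega_1(\delta_{m_N})\to0$ for all members. ∎

In particular, the relaxed tree problem recovers the correct value in Example 2.1.

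### 3.2 Unknown Moduli

One might hope to select $L_N$ from the data and cover all moduli at once. We show that neither this nor any other method can do so. The argument uses the fact that a fixed number of samples cannot detect sufficiently rapid oscillations.

**3.3 Proposition** (continuity of statistics). *Suppose that $P^j$ and $P$ have uniformly bounded densities $g^j$ and $g$, with $g^j\to g$ in the weak-star topology of $L^\infty(\Omega)$. Then $\mathbb E_{P^j}[S_N]\to\mathbb E_P[S_N]$ for each fixed $N$ and each bounded estimator $S_N$.*

**Proof.** After integrating out the seed, $S_N$ belongs to $L^1(\Omega^N)$. The claim holds for products of functions of one path each, because the integrals factor. Linear combinations of such products are dense in $L^1(\Omega^N)$, and the $N$-fold product densities are uniformly bounded. ∎

**3.4 Theorem** (uniform continuity is not enough). *In Example 2.1, suppose that estimators $S_N$ converge in probability to $V(P_q,f)$ for every smooth $q:[0,1]\to(0,1]$. Then there is a continuous $q:[0,1]\to[0,1]$ such that*

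$$V(P_q,f)\le2\varepsilon\qquad\text{and}\qquad\limsup_{N\to\infty}\operatorname{Prob}_{q}(S_N>1-\varepsilon)=1,$$

*where $\operatorname{Prob}_q$ refers to sampling from $P_q$.*

**Proof.** Set $q_0=0$ and $N_0=1$. Given $q_{k-1}$ and $N_{k-1}$, let $s_k=2^{-k}/N_{k-1}$. Choose a smooth, $1$-periodic function $\beta_k:\mathbb R\to[0,1]$ with mean $\bar\beta_k>0$ and

$$|\{\beta_k>0\}\cap[0,1]|\le\varepsilon2^{-k}.$$

The function $\tilde q=q_{k-1}+s_k\bar\beta_k$ is smooth and positive, so $V(P_{\tilde q},f)=1$ by (2.1). There is thus an $N_k>N_{k-1}$ with

$$\operatorname{Prob}_{\tilde q}(S_{N_k}>1-\varepsilon)>1-2^{-k}.\tag{3.1}$$

As the integer $j$ tends to infinity, $\beta_k(j\,\cdot)$ converges weak-star to $\bar\beta_k$. By Proposition 3.3, we can choose $j$ so that (3.1) also holds for

$$q_k=q_{k-1}+s_k\beta_k(j\,\cdot).$$

All these functions take values in $[0,1]$ because $\sum_k s_k\le1$.

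The functions $q_k$ converge uniformly to a continuous $q$. Since $|\{q>0\}|\le\sum_k\varepsilon2^{-k}=\varepsilon$, inequality (2.1) gives $V(P_q,f)\le2\varepsilon$.

Moreover, $\sup|q-q_k|\le2^{-k}/N_k$. The probabilities under $P_q$ and $P_{q_k}$ of any event involving $N_k$ paths thus differ by at most $2^{-k}$. Hence $\operatorname{Prob}_q(S_{N_k}>1-\varepsilon)\ge1-2^{1-k}$. ∎

The resulting distribution has a continuous density and a uniformly continuous kernel. The error $1-3\varepsilon$ is nearly the whole range of the cost.

## 4 Convex Multistage Programs

We now drop regularity of the kernels and ask what must be assumed about the constraints. Let $f=c+\iota_F$ as in Section 2.2.

### 4.1 Characterization of Universal Consistency

**4.1 Assumption** (convexity and a safe policy). The sets $X_t$ and $F\subseteq\Omega\times X$ are compact and convex. There is a policy $\sigma$ with $(\xi,\sigma(\xi))\in F$ for every $\xi\in\Omega$.

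The policy $\sigma$ may be expensive. It ensures that every distribution gives a feasible problem, so our negative results do not rest on the difficulty of detecting infeasibility.

**4.2 Definition** (late induced constraints). The set $F$ has *no late induced constraints* if the following holds for each $t\in\{1,\dots,T-1\}$. Whenever

$$(\xi^0,x^0)\in F,\qquad(\xi^1,x^1)\in F,\qquad x_0^0=x_0^1,\qquad\xi^0_{[t]}=\xi^1_{[t]},\tag{4.1}$$

there is an $x$ with $x_{[t]}=x^0_{[t]}$ and $(\xi^1,x)\in F$.

In words, the initial decision may rule out some futures, but later decisions that have any feasible completion rule out no further ones. The condition is automatic for two-stage programs, where $T=1$. It also follows from relatively complete recourse over $\Omega$, under which such decisions can be completed for every continuation of the data. Example 2.1 satisfies Assumption 4.1 but has late induced constraints.

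The proof of the following theorem is given at the end of the section.

**4.3 Theorem** (characterization). *Under Assumption 4.1, the following are equivalent.*

(a) *The set $F$ has no late induced constraints.*

(b) *For every Lipschitz cost $c\ge0$ and every $P$ with $P(\operatorname{int}\Omega)=1$, we have $\hat V_N\to V(P,f)$ almost surely, and $\hat\pi^N$ is consistent at $P$.*

(c) *For every convex, piecewise linear cost $c\ge0$, some sequence of estimators converges in probability to $V(P,f)$ for every $P$ with a bounded density.*

(d) *For every convex, piecewise linear cost $c\ge0$, some learner is consistent at every $P$ with a bounded density.*

*If $F$ is a polytope and (a) holds, then the conclusions of (b) hold for every $P$ on $\Omega$.*

Under (a), any parameters satisfying (2.4) work, and the initial decisions converge in the sense of Theorem 2.3(b). Thus, if the constraints permit distribution-free consistency for all costs, the relaxed tree problem achieves it. If they do not, some convex, piecewise linear cost defeats every method. For a polytope $F$, this is again a linear program, so an asymptotic gap such as the one in [2] cannot be removed in general.

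### 4.2 Integer Recourse

Convexity is essential for the sufficiency of (a). With one binary variable, even complete recourse is not enough.

**4.4 Example** (one binary variable). Let $T=2$ and $d=1$. Minimize $\mathbb E[x_2]$ subject to

$$x_1\in[0,1],\qquad x_2\in\{0,1\},\qquad|x_1-\xi_2|\le x_2.$$

The choice $x_2=1$ is always feasible. Nevertheless, no sequence of estimators converges in probability to the minimum value for every $P$.

**Detail.** The value is $1$ if $P$ has a density, and it is $0$ if $\xi_2$ is a Borel function of $\xi_1$. Suppose that $S_N\to1$ in probability for every $P$ with a density.

We choose integers $1=j_1<j_2<\cdots$ inductively. For each $k$, assign independent fair bits to the dyadic intervals of length $2^{-j_k}$, independently across $k$. Let $B_k(s)$ be the bit of the interval containing $s$. With $\xi_1$ and $U$ independent and uniform on $[0,1]$, define $P^B$ and $P^B_k$ by

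$$\xi_2=\sum_{i\ge1}2^{-i}B_i(\xi_1)\qquad\text{and}\qquad\xi_2=\sum_{i\le k}2^{-i}B_i(\xi_1)+2^{-k}U,$$

respectively.

Given $j_1,\dots,j_k$, there are finitely many possible $P_k^B$, each with a density. Choose $N_k\ge k$ such that $S_{N_k}\le1/2$ has probability at most $2^{-k}$ under each of them. Then choose $j_{k+1}>j_k$ with $N_k^22^{-j_{k+1}}\le2^{-k}$.

Draw $B$, and then draw $N_k$ paths from $P^B$. Except with probability $2^{-k}$, their first coordinates lie in distinct dyadic intervals of length $2^{-j_{k+1}}$. Given such coordinates and $B_1,\dots,B_k$, all remaining digits are independent and fair, exactly as under $P_k^B$. Therefore

$$\mathbb E_B\big[\operatorname{Prob}_{P^B}(S_{N_k}\le1/2)\big]\le2^{1-k}.$$

These bounds are summable. For almost every $B$, we thus have $\operatorname{Prob}_{P^B}(S_{N_k}\le1/2)\to0$, although the value under $P^B$ is $0$. ∎

### 4.3 Proof of Theorem 4.3

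Item (b) implies (c) and (d). We show that (a) implies (b), including the statement about polytopes, and that (c) and (d) both fail when (a) fails.

**Sufficiency.** Assume (a), and suppose that $P(\operatorname{int}\Omega)=1$ or that $F$ is a polytope. By Theorem 2.3 and Proposition 2.4, it suffices to prove (2.6).

*Step 1: an initial decision that serves the rounded paths.* Let $\pi^*$ be an optimal policy. The value is finite by Assumption 4.1, so $\pi^*$ is almost surely feasible. The compact set

$$G=\{\xi\mid(\xi,x)\in F\text{ for some }x\text{ with }x_0=\pi_0^*\}$$

therefore has $P(G)=1$.

Fix $\lambda\in(0,1)$. The policy $y=(1-\lambda)\pi^*+\lambda\sigma$ is almost surely feasible by convexity. Let $F^*=\{(\xi,x)\in F\mid x_0=y_0\}$, and let $H$ be its projection on $\Omega$. Convexity also gives

$$(1-\lambda)G+\lambda\Omega\subseteq H.\tag{4.2}$$

Because $r_m$ rounds toward $1/2$, the point $\eta=\xi+(r_m\xi-\xi)/\lambda$ lies in $\Omega$ whenever $2^{-m}\le\lambda/2$. Since $r_m\xi=(1-\lambda)\xi+\lambda\eta$, we obtain

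$$r_m\xi\in H\qquad\text{for all }\xi\in G\text{ and all }m\text{ with }2^{-m}\le\lambda/2.\tag{4.3}$$

*Step 2: stagewise projections.* Let $F_t$ be the projection of $F^*$ on the coordinates $(\xi_{[t]},x_{[t]})$, so that $F_0=\{y_0\}$ and $F_T=F^*$. Let $H_t$ be the projection of $H$ on $\Xi^t$. For $w=(\xi_{[t]},x_{[t-1]})$, set

$$\Phi_t(w)=\{x_t\mid(w,x_t)\in F_t\},\qquad C_t=\{w\mid\Phi_t(w)\ne\emptyset\}.$$

We claim that

$$C_t=\big\{(\xi_{[t]},x_{[t-1]})\ \big|\ (\xi_{[t-1]},x_{[t-1]})\in F_{t-1},\ \ \xi_{[t]}\in H_t\big\}.\tag{4.4}$$

The inclusion $\subseteq$ and the case $t=1$ follow from the definitions. For $t\ge2$, take a point in the right-hand side. Extend $(\xi_{[t-1]},x_{[t-1]})$ to some $(\xi^0,x^0)\in F^*$, and extend $\xi_{[t]}$ to some $(\xi^1,x^1)\in F^*$. Definition 4.2 at stage $t-1$ shows that the point lies in $C_t$.

For $w\in C_t$, let $\rho_t(w,z)$ be the Euclidean projection of $z\in\mathbb R^{n_t}$ on the compact convex set $\Phi_t(w)$. The distance from $z$ to $\Phi_t(w)$ is lsc in $(w,z)$, so $\rho_t$ has a Borel graph and is Borel.

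The mapping $\Phi_t$ has a compact convex graph. It is therefore continuous relative to $C_t$ at each point of $\operatorname{ri}C_t$, by [15, Theorem 5.9] applied in the affine hull of $C_t$. If $F$ is a polytope, it is continuous relative to $C_t$ everywhere [15, Example 9.35]. At any such point $w$, uniqueness of the projection implies that $\rho_t$ is continuous at $(w,z)$ for every $z$.

*Step 3: moving to points of continuity.* If $F$ is a polytope, leave $y$ unchanged. Otherwise, almost every $\xi$ lies in $G\cap\operatorname{int}\Omega$, and hence in $\operatorname{int}H$ by (4.2).

In that case, choose a dense sequence $\{a_t^j\}_j$ in $\mathbb R^{n_t}$ for each $t$. Define a policy $u$ on $H$ by

$$u_0=y_0,\qquad u_t=\sum_{j\ge1}2^{-j}\rho_t\big((\xi_{[t]},u_{[t-1]}),a_t^j\big).$$

The recursion is well defined by (4.4). The point $u_t$ is a combination, with positive weights, of a dense sequence in $\Phi_t(\xi_{[t]},u_{[t-1]})$. It therefore lies in the relative interior of that set.

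Let $\xi\in\operatorname{int}H$, so that $\xi_{[t]}\in\operatorname{int}H_t$. If $(\xi_{[t-1]},u_{[t-1]})\in\operatorname{ri}F_{t-1}$, then (4.4) and the intersection rule [13, Theorem 6.5] give $(\xi_{[t]},u_{[t-1]})\in\operatorname{ri}C_t$. The rule for sections [13, Theorem 6.8] then gives $(\xi_{[t]},u_{[t]})\in\operatorname{ri}F_t$. By induction, $(\xi,u(\xi))\in\operatorname{ri}F^*$.

Replace $y$ by $(1-\lambda)y+\lambda u$. This leaves $y_0$ unchanged and puts $(\xi,y(\xi))$ in $\operatorname{ri}F^*$ almost surely [13, Theorem 6.1]. Linear maps preserve relative interiors [13, Theorem 6.6], so $(\xi_{[t]},y_{[t-1]})\in\operatorname{ri}C_t$ almost surely.

In both cases, $\|y-\pi^*\|\le2\lambda D$ almost surely. Also, almost surely and for every $t$,

$$\rho_t\text{ is continuous at }\big((\xi_{[t]},y_{[t-1]}),y_t\big),\text{ where it equals }y_t.\tag{4.5}$$

*Step 4: a policy on the tree.* Continuous functions are dense in $L^1$. We may thus choose continuous $z_t^k:\Xi^t\to\mathbb R^{n_t}$ with $z_t^k\to y_t$ almost surely as $k\to\infty$. Define

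$$\pi_0^k=y_0,\qquad\pi_t^k=\rho_t\big((\xi_{[t]},\pi^k_{[t-1]}),z_t^k(\xi_{[t]})\big)\quad\text{on }H_t,$$

and let $\pi_t^k$ be constant outside $H_t$. By (4.4), $(\xi,\pi^k(\xi))\in F$ for *every* $\xi\in H$. Induction on $t$, using (4.3), (4.5), and continuity of $z_t^k$, gives

$$\lim_{k\to\infty}\ \limsup_{m\to\infty}\ \|\pi^k(r_m\xi)-y(\xi)\|=0\qquad\text{almost surely.}\tag{4.6}$$

For $\xi\in G$ and $2^{-m}\le\lambda/2$, the pair $(r_m\xi,\pi^k(r_m\xi))$ lies in $F$. Using it as $w'$ in (2.2) yields

$$V_m(P,f_L)\le V(P,f)+(L+\ell)\delta_m+2\ell\lambda D+\ell\,\mathbb E\|\pi^k(r_m\xi)-y(\xi)\|.$$

Set $(m,L)=(m_N,L_N)$, and let $N\to\infty$ and then $k\to\infty$. The term $(L+\ell)\delta_m$ vanishes by (2.4). The last term vanishes by (4.6) and the reverse Fatou lemma, since its integrand is at most $D$. Letting $\lambda\downarrow0$ proves (2.6).

**Necessity.** Suppose that (a) fails at stage $t$ for two points as in (4.1). Define

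$$c(x)=\|x_{[t]}-x^0_{[t]}\|,\qquad\gamma=\min_{(\xi,x)\in F}\ \|\xi-\xi^1\|+c(x).$$

The cost is convex and piecewise linear, with $0\le c\le D$. Compactness and the failure of Definition 4.2 give $\gamma>0$. Evaluating at $(\xi^0,x^0)$ gives $\gamma\le\|\xi^0-\xi^1\|\le D$. Set $\lambda=\gamma/(8D)$.

*Step 1: a compact family of distributions.* Equip

$$\mathcal Q=\Big\{q\in L^\infty(\Xi)\ \Big|\ 0\le q\le1,\ \int q\le\lambda\Big\}$$

with the weak-star topology, in which it is compact and metrizable. For $q\in\mathcal Q$, let $U$ be uniform on $\Omega$, and let $I\in\{0,1\}$ satisfy $\operatorname{Prob}(I=1\mid U)=q(U_1)$. Let $P_q$ now denote the distribution of

$$\xi=(1-\lambda)\xi^I+\lambda U.$$

It has a density bounded by $\lambda^{-dT}$, which depends weak-star continuously on $q$ by Fubini's theorem. Because $\xi^0_{[t]}=\xi^1_{[t]}$, the history $\xi_{[t]}$ is the same invertible function of $U_{[t]}$ for both values of $I$.

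*Step 2: a dense set with large values.* Suppose that $q>0$ almost everywhere. A policy $\pi$ that is feasible under $P_q$ must then be feasible at $\xi=(1-\lambda)\xi^1+\lambda U$ for almost every $U$. These points lie within $\lambda D=\gamma/8$ of $\xi^1$, so $c(\pi(\xi))\ge7\gamma/8$ there.

The quantity $c(\pi(\xi))$ depends only on $\xi_{[t]}$. The same bound therefore holds when $I=0$, and

$$V(P_q,f)\ge7\gamma/8.\tag{4.7}$$

Such $q$ are dense in $\mathcal Q$, since $(1-s)q+s\lambda\to q$ as $s\downarrow0$.

*Step 3: a dense set with small values.* Suppose that $q$ is the indicator of a Borel set $A$ with $|A|\le\lambda$. Then $I$ is known at stage 1, and so $U_s$ is known at stage $s$ for every $s$. Since $x_0^0=x_0^1$, the formula

$$\pi=(1-\lambda)x^I+\lambda\sigma(U)$$

defines a nonanticipative policy. It is feasible because

$$(\xi,\pi)=(1-\lambda)(\xi^I,x^I)+\lambda(U,\sigma(U))\in F.$$

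Its cost is at most $\lambda D$ when $I=0$, and at most $D$ when $I=1$. The latter event has probability at most $\lambda$, so

$$V(P_q,f)\le2\lambda D=\gamma/4.\tag{4.8}$$

Indicators are also dense in $\mathcal Q$. To see this, partition $\Xi$ into small cubes and choose in each cube a subset whose measure equals the integral of $q$ over that cube. The indicator of their union converges weak-star to $q$ as the cubes shrink.

*Step 4: contradiction.* If (c) holds, let $h_N(q)$ be the expectation under $P_q$ of the estimator truncated to $[0,D]$. If (d) holds, let $h_N(q)$ be the expected cost of the learned policy on a fresh path. The latter is the expectation of a bounded estimator based on $N+1$ paths.

In either case, $h_N$ is continuous on $\mathcal Q$ by Proposition 3.3. Moreover, $h_N(q)\to V(P_q,f)$ for every $q\in\mathcal Q$, by bounded convergence in the first case and by Proposition 2.4(b) in the second.

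For each $k$, the sets

$$\{q\mid h_N(q)>3\gamma/4\text{ for some }N\ge k\},\qquad\{q\mid h_N(q)<\gamma/2\text{ for some }N\ge k\}$$

are open, and they are dense by (4.7) and (4.8). By Baire's theorem, some $q$ belongs to all of them. For this $q$, the sequence $h_N(q)$ does not converge. This contradiction shows that (c) and (d) both fail. ∎

## References

[1] J. Backhoff, D. Bartl, M. Beiglböck, and J. Wiesel. Estimating processes in adapted Wasserstein distance. *Annals of Applied Probability*, 32, 2022.

[2] D. Bertsimas, S. Shtern, and B. Sturt. A data-driven approach to multistage stochastic linear optimization. *Management Science*, 69:51–74, 2023.

[3] P. Boeken, E. Skapinakis, K. Genin, and J. M. Mooij. Topological criteria for hypothesis testing with finite-precision measurements. arXiv:2601.13946, 2026.

[4] L. Dai and C. P. Ho. When is two-stage sample robust optimization asymptotically optimal? A simple perspective. arXiv:2608.22999, 2026.

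[5] L. Devroye and L. Györfi. No empirical probability measure can converge in the total variation sense for all distributions. *Annals of Statistics*, 18, 1990.

[6] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 58, 1963.

[7] H. Heitsch, W. Römisch, and C. Strugarek. Stability of multistage stochastic programs. *SIAM Journal on Optimization*, 17, 2006.

[8] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[9] L. Le Cam and L. Schwartz. A necessary and sufficient condition for the existence of consistent estimates. *Annals of Mathematical Statistics*, 31, 1960.

[10] R. P. Liu. On feasibility of sample average approximation solutions. *SIAM Journal on Optimization*, 30, 2020.

[11] T. Pennanen. Epi-convergent discretizations of multistage stochastic programs. *Mathematics of Operations Research*, 30, 2005.

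[12] G. Ch. Pflug and A. Pichler. From empirical observations to tree models for stochastic optimization: Convergence properties. *SIAM Journal on Optimization*, 26:1715–1740, 2016.

[13] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

[14] R. T. Rockafellar and R. J-B Wets. Stochastic convex programming: Relatively complete recourse and induced feasibility. *SIAM Journal on Control and Optimization*, 14, 1976.

[15] R. T. Rockafellar and R. J-B Wets. *Variational Analysis*. Springer, 1998.

[16] D. J. Sutherland. Conditional independence is not (quite) pointwise testable. arXiv:2609.24221, 2026.

[17] L. Tian and J. O. Royset. Approximating Rockafellians mitigate distributional perturbations: Discontinuous integrands and chance-constrained applications. arXiv preprint, 2025.
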